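\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lema}{Lemma}
\newtheorem{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{defi}{Definition}
\newtheorem{obs}{Remark}
\newtheorem{ass}{Assumption}
\renewcommand{\labelenumi}{(\roman{enumi})}
\def\R{\mathbb{R}}
\def\E{\mathbb{E}}
\def\Z{\mathbb{Z}}
\def\P{\mathbb{P}}
\def\cL{\mathcal{L}}
\def\cC{\mathcal{C}}
\def\al{\alpha}
\def\la{\lambda}
\def\ga{\gamma}
\def\ep{\varepsilon}
\def\vp{\varphi}
\def\ka{\mathsf{a}}
\def\kb{\mathsf{b}}
\def\one{\mathbf{1}}

\title{\bf Comparison Principle, Sharp Phase Transition and Hydrodynamics for All Times for Spatially Structured Interacting Neurons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
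We study the stochastic network of spiking neurons with reset, leak currents, chemical synapses and gap junctions whose hydrodynamic limit was derived by Duarte, Ost and Rodr\'iguez. Because of the reset, the dynamics does not preserve the order of the membrane potentials. We show that it does order the spike trains, for saturating firing rates such as $\beta(1-e^{-u})$ or $\beta\tanh(u/2)$ with $\beta$ at most one third of the leak rate. On any graph, and for synapses of any strength, raising the initial potentials or the chemical weights can only add spikes, under a suitable coupling. It follows that the network on $\Z^d$ has a unique critical coupling, in every dimension and for every finite range. Without gap junctions we prove that the transition is sharp: below it all activity dies exponentially fast, and above it there are both infinite avalanches and an active stationary state. With or without gap junctions, we prove that in the Kac scaling the critical coupling tends to its mean-field value and that the hydrodynamic limit holds uniformly over all times $t\in[0,\infty)$.
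\end{abstract}

\section{Introduction}

In this paper we study the long time behavior of an infinite, spatially structured network of spiking neurons. The model is that of Duarte, Ost and Rodr\'iguez \cite{DOR}, who derived a macroscopic equation for it in a bounded region and over a bounded time interval. Brain recordings last for many membrane time constants, and a neuron has only finitely many synapses. One therefore wants to know whether a network of finite range can sustain its own activity, at which synaptic strength it starts to do so, and whether the macroscopic equation remains valid for all times.

Briefly, a neuron with membrane potential $u$ spikes at rate $\vp(u)$. A spike resets its potential to $0$ and, through the {\it chemical synapses}, raises the potentials of its targets. Between spikes, {\it leak currents} make the potentials decay exponentially, while {\it electrical synapses}, or gap junctions, average the potentials of connected neurons.

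This class of models goes back to \cite{GL}. Its mean-field limit was obtained in \cite{DGLP,FL,RT}, and spatial limits on bounded time intervals in \cite{DOR,JSZ}. For the mean-field model, convergence to equilibrium at weak coupling is proved in \cite{CTV} and metastability in \cite{LM}. A finite network with leak and no external input eventually stops spiking \cite{DO}. Hence permanent activity, and a hydrodynamic limit which is uniform in time in the active phase, require infinitely many neurons.

Much less is known about infinite networks. Ferrari, Galves, Grigorescu and L\"ocherbach \cite{FGGL} proved a phase transition on $\Z$ when $\vp(u)=\one_{\{u>0\}}$ and the leak is a total loss of potential at random times. That model reduces to an additive spin system. A model on trees with integer potentials and random leak is treated in \cite{Nas}. Avalanches at the onset of activity are studied by mean-field computations and simulations in \cite{Bro}. For deterministic leak and graded firing rates, to our knowledge, not even the uniqueness of the critical point was known. The obstacle is the reset. A higher potential is more likely to be erased, so the process is not attractive, and the sharpness theorems for monotone or additive systems \cite{Har,BDM,CS} do not apply.

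Our first result, Theorem \ref{thm:1}, removes this obstacle. Under an explicit condition, which involves only $\vp$ and the leak rate, the spike train of the whole network increases, in the sense of inclusion, with the initial potentials, the currents and the chemical weights. Theorem \ref{thm:2} deduces that the network on $\Z^d$ has a unique critical coupling. Theorem \ref{thm:3} shows, in the absence of gap junctions, that this one value separates exponential extinction from a phase with infinite avalanches and stationary activity. Theorem \ref{thm:4} shows, for the full model, that the hydrodynamic limit of \cite{DOR} holds on the infinite lattice uniformly in time.

The strategy is the following. Increasing functions of the potentials do not form an invariant cone, but we find a smaller cone which is invariant. It is defined by a lower bound on the Hessian in terms of the gradient. The bound limits the damage a reset can do, and the leak restores the bound. Without gap junctions we also find an attractive auxiliary process, which is linked to the true one by subtracting an exponential variable from each potential. The cone and the auxiliary process are the new ingredients.

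They are combined with known ideas. Propagating an order by differentiating the backward equation is classical, see \cite{BR,KS}, and so is intertwining \cite{RP}. The proof of sharpness follows the scheme of Aizenman, Barsky and Newman \cite{AB,AN}. We use it once in a Lyapunov form, close in spirit to \cite{Swa}, and once through a variant of the OSSS inequality \cite{OSSS} with an external field, as in \cite{Hut}. The Kac limit uses a block construction, as in \cite{BDS}, and a squeezing argument familiar from nonlinear integral equations \cite{Thi}.

The paper is organized as follows. Section \ref{sec:2} contains the model and the results, and Section \ref{sec:3} the basic estimates. In Section \ref{sec:4} we prove Theorem \ref{thm:1}. In Section \ref{sec:5} we prove Theorem \ref{thm:2} and most of Theorem \ref{thm:3}, which is completed in Section \ref{sec:6}. Section \ref{sec:7} studies the limit equation, and Section \ref{sec:8} concludes the proof of Theorem \ref{thm:4}. Two proofs are postponed to the appendices.

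\section{Model Definition and Main Results}
\label{sec:2}

Let $\Lambda$ be a finite or countable set of neurons. A {\it network} is specified by chemical weights $a(i,j)\ge0$, symmetric conductances $b(i,j)\ge 0$, leak rates $\al_i\ge\al>0$ and measurable currents $I_i(t)\ge0$. We assume that $a$ and $b$ vanish on the diagonal and that
\begin{equation}\label{summ}
\sup_i\Big[\al_i+\|I_i\|_\infty+\sum_j\big(a(j,i)+b(i,j)\big)\Big]<\infty .
\end{equation}
For $u\in\R_+^\Lambda$, let $u^{i,0}$ be $u$ with its $i$-th coordinate set to $0$, and let $u^i=u^{i,0}+a(i,\cdot)$ be the configuration after a spike of $i$. The process $U(t)$ has generator
\begin{equation}\label{gen}
\cL f(u)=\sum_i\vp(u_i)\big[f(u^i)-f(u)\big]+\sum_i\big[(Au)_i+I_i(t)\big]\partial_if(u),
\end{equation}
where $(Au)_i=-\al_iu_i+\sum_jb(i,j)(u_j-u_i)$. We realize it with independent Poisson measures $\pi_i$ on $\R_+^2$ of unit intensity:
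\begin{equation}\label{sde}
\begin{gathered}
dU_i=\big[(AU)_i+I_i\big]dt-U_i(t-)\,dN_i+\sum_ja(j,i)\,dN_j,\\
N_i(dt)=\pi_i\big(dt\times[0,\vp(U_i(t-))]\big).
\end{gathered}
\end{equation}
The point process $N_i$ is the spike train of neuron $i$.

\begin{ass}\label{ass:1}
$\vp\in C^2(\R_+,\R_+)$ satisfies $\vp'\ge0$, $\vp'+\vp''\ge0$ and
\begin{equation}\label{cond}
2\|\vp'\|_\infty+\sup_{u\ge0}\,(e^u-1)\big(\vp'(u)+\vp''(u)^+\big)\le\al .
\end{equation}
\end{ass}

This assumption is in force throughout the paper. It implies that $\vp^*=\sup\vp$ is finite and that $e^u\vp'$ and $e^u\vp''$ are bounded. For $\vp(u)=\beta(1-e^{-u})$ and for $\vp(u)=\beta\tanh(u/2)$, it says that $\beta\le\al/3$. It also holds for a logistic rate $\beta/(1+e^{u_0-u})$ when $\beta/\al$ is small. Other steepnesses are covered by changing the unit of potential.

\begin{thm}\label{thm:1}
Consider two networks with the same $\Lambda$, $\vp$ and $b$, started from bounded configurations $u$ and $u'$. Suppose that
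\[
u\le u',\qquad a\le a',\qquad I\le I',\qquad \al_i\ge\al_i'\ge\al\quad\text{for all } i .
\]
Then the two processes can be coupled so that every spike of the first network is also a spike of the second, at the same neuron and the same time.
\end{thm}

\begin{obs}
The condition $\beta\le\al/3$ is optimal up to the factor $3$. Take one isolated neuron with $\vp(u)=\beta(1-e^{-u})$. Its only spike has density $\vp(ue^{-\al t})\exp\{-\int_0^t\vp(ue^{-\al s})ds\}$ at time $t$. With $x=ue^{-\al t}$, the derivative of the logarithm of this density with respect to $\log u$ is $x/(e^x-1)-(\beta/\al)(e^{-x}-e^{-u})$. If $\beta>\al$, this is negative for $x$ small and $u$ large, so the conclusion of Theorem \ref{thm:1} fails.
\end{obs}

We now turn to homogeneous networks without external input.

\begin{ass}\label{ass:2}
$\vp$ is concave, $\vp(0)=0$ and $\vp'(0)>0$.
\end{ass}

Let $d\ge1$, and let $\ka,\kb$ be symmetric, finitely supported probability vectors on $\Lambda=\Z^d$ which vanish at $0$. For $J>0$ and $\la\ge0$ we take
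\[
a(i,j)=J\ka(j-i),\qquad b(i,j)=\la\kb(j-i),\qquad \al_i=\al,\qquad I=0,
\]
and we write $\ga=\al+\la$ and $J_*=\al/\vp'(0)$. An {\it avalanche} is the process started from $J\ka$, the configuration left by one spike at the origin in a silent network. Let $N$ be its total number of spikes, $\theta(J)=\P(N=\infty)$ and $\chi(J)=\E N$.

\begin{thm}\label{thm:2}
Under Assumptions \ref{ass:1} and \ref{ass:2}, $\theta$ is nondecreasing, and there is $J_c\in[J_*,\infty)$ such that $\theta(J)=0$ for $J<J_c$ and $\theta(J)>0$ for $J>J_c$.
\end{thm}

Stationary laws are always understood to satisfy $\sup_i\E U_i<\infty$.

\begin{thm}\label{thm:3}
Assume in addition that $\la=0$.
\begin{enumerate}
\item If $J<J_c$, there are $c,C>0$ such that $\P(N\ge n)\le Ce^{-cn}$, and such that $\E_uN_0([t,\infty))\le Ce^{-ct}$ for every bounded initial configuration $u$. The silent state is the only stationary law.
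\item For $J<J_c$ we have $1+\chi(J)\ge J_*/(J_c-J)$. At $J=J_c$,
\[
\limsup_{n\to\infty}\sqrt n\,\P(N\ge n)>0 .
\]
\item If $J>J_c$, then $\theta(J)\ge1-\exp\{-\frac14e^{-J}(1-J_c/J)\}$, and there is a translation invariant stationary law with positive firing rate.
\end{enumerate}
\end{thm}

Finally we consider the Kac scaling. Now $\ka,\kb$ are even, Lipschitz, compactly supported probability densities on $\R^d$ which vanish at $0$, and $\ka(r)>0$ for $0<|r|<r_0$, for some $r_0>0$. The neurons are placed on $\ep\Z^d$, with $a(i,j)=J\ka_\ep(j-i)$ and $b(i,j)=\la\kb_\ep(j-i)$. Here $\ka_\ep,\kb_\ep$ are the restrictions of $\ka,\kb$ to $\ep\Z^d$, normalized to have sum $1$. We write $J_c^{(\ep)}$ for the critical coupling of this network.

\begin{ass}\label{ass:3}
The variables $U_i(0)$ are independent, with laws $\rho_0(du,i)$. The laws $\rho_0(du,r)$, $r\in\R^d$, are supported in a common bounded interval, depend uniformly continuously on $r$ for the Wasserstein distance $W_1$, and are not all equal to $\delta_0$.
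\end{ass}

The initial activity may thus be confined to a bounded region. The equation of \cite{DOR}, written on $\R^d$ with its boundary condition as a source term, is
\begin{equation}\label{pde}
\partial_t\rho_t+\partial_u\big[(I_t(r)-\ga u)\rho_t\big]=-\vp\rho_t+q_t(r)\delta_0,\qquad I_t=\la\,\kb*m_t+J\,\ka*q_t,
\end{equation}
where $m_t(r)=\int u\,\rho_t(du,r)$ and $q_t(r)=\int\vp(u)\rho_t(du,r)$. We denote by $\rho_t$ the solution constructed in Section \ref{sec:7}. A {\it test function} is a bounded Lipschitz function $\phi(u,r)$ which vanishes for large $|r|$. We set
\[
\mu^{(\ep)}_t(\phi)=\ep^d\sum_{i\in\ep\Z^d}\phi(U_i(t),i),\qquad \rho_t(\phi)=\iint\phi(u,r)\rho_t(du,r)\,dr .
\]

\begin{thm}\label{thm:4}
Under Assumptions \ref{ass:1}--\ref{ass:3}, the following holds for all $J>0$, all $\la\ge0$ and every test function $\phi$.
\begin{enumerate}
\item There is a law $\rho_*$ on $\R_+$, which depends neither on $\rho_0$ nor on $\phi$, such that $\rho_t(\phi)\to\iint\phi(u,r)\rho_*(du)dr$ as $t\to\infty$. It equals $\delta_0$ if and only if $J\le J_*$.
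\item The hydrodynamic limit is uniform in time:
\[
\lim_{\ep\to0}\ \sup_{t\ge0}\ \E\big|\mu^{(\ep)}_t(\phi)-\rho_t(\phi)\big|=0 .
\]
\item $J_c^{(\ep)}\to J_*$ as $\ep\to0$. Moreover, there are translation invariant stationary laws whose one-neuron marginals converge to $\rho_*$ as $\ep\to0$.
\end{enumerate}
\end{thm}

\begin{obs}
We do not prove Theorem \ref{thm:3} for $\la>0$. Both the jump bound \eqref{jumps} and the auxiliary process use $\la=0$. We also do not decide whether $\theta(J_c)=0$.
\end{obs}

\section{Boundedness and Stability of the Membrane Potentials}
\label{sec:3}

We begin with a coupling estimate of the type used in \cite{FL,DOR}. Consider one neuron which solves $dU=-\ga U\,dt+dK-U(t-)dN$. Here $\ga\ge\al$, and the input $K$ is adapted, nondecreasing, and does not jump at the points of the neuron's Poisson measure. Let $U'$ be driven by the same Poisson measure, with input $K'$.

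A common spike sends $|U-U'|$ to $0$. A spike of only one of the two sends it to $U\wedge U'$, and this happens at rate $|\vp(U)-\vp(U')|$. Moreover,
\begin{equation}\label{lip}
(x\wedge y)\,|\vp(x)-\vp(y)|\le|x-y|\,\sup_v v\vp'(v).
\end{equation}
By \eqref{cond}, $c_0=\ga-\sup_vv\vp'(v)$ is positive, and we obtain
\begin{equation}\label{stab}
\E|U(t)-U'(t)|\le e^{-c_0t}\,\E|U(0)-U'(0)|+\E\int_0^te^{-c_0(t-s)}\,|d(K-K')|(s).
\end{equation}

The {\it restriction} of a network to $\Lambda'\subset\Lambda$ is obtained by holding the other neurons at $0$. It is again a network, with $\al_i$ increased by $\sum_{j\notin\Lambda'}b(i,j)$.

\begin{prop}\label{prop:basic}
Let $U(0)$ be independent of the $\pi_i$, with $\sup_i\E U_i(0)<\infty$.
\begin{enumerate}
\item Equation \eqref{sde} has a unique solution with bounded first moments. It satisfies $\sup_{i,t}\|U_i(t)\|_{L^2}\le\sup_i\|U_i(0)\|_{L^2}+C$, where $C$ depends only on $\al$, $\vp^*$ and the supremum in \eqref{summ}.
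\item The restrictions to finite sets $\Lambda'\uparrow\Lambda$ converge to it, in the sense that each $U_i(t)$ and each $N_i([0,t])$ converges in $L^1$.
\end{enumerate}
\end{prop}

\begin{proof}
A solution is bounded by the solution of the linear equation in which resets are omitted and each neuron spikes at rate $\vp^*$. The matrix $e^{At}$ is nonnegative, with row sums at most $e^{-\al t}$. This gives the bounds on the first and second moments.

For two solutions, \eqref{stab} shows that $\delta_i(t)=\E|U_i(t)-U_i'(t)|$ satisfies
\[
\delta_i(t)\le\delta_i(0)+\int_0^t\sum_j\big(b(i,j)+\|\vp'\|_\infty a(j,i)\big)\delta_j(s)\,ds .
\]
Gronwall's lemma gives uniqueness. For two finite restrictions, the upper limit of $\delta_i(t)$ as both sets increase to $\Lambda$ satisfies the same inequality with $\delta_i(0)=0$, by dominated convergence. Hence it vanishes, which gives existence and (ii).
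\end{proof}

The same argument shows that the solution is continuous under coordinatewise $L^1$ convergence of initial conditions with bounded first moments. It also shows that networks on large tori, with an additional input whose mean tends to zero, converge to the network on $\Z^d$. In particular, when $I=0$, the weak limits of the time averages of the law of $U(t)$, started from a bounded configuration, are stationary.

\section{The Comparison Principle}
\label{sec:4}

In this section $\Lambda$ is finite, except in the proof of Theorem \ref{thm:1}. Fix times $0=t_0<\dots<t_p=T$. Let $n(t)$ be the vector of the counts $N_i((t_{k-1},t_k]\cap(0,t])$, for $i\in\Lambda$ and $1\le k\le p$.

\begin{defi}
The cone $\cC$ consists of the functions $f(n,u)$ which are bounded, have bounded continuous derivatives in $u$ up to order two, are nondecreasing in $n$, and satisfy
\begin{equation}\label{cone}
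\partial_if\ge0,\qquad 2\,\partial_i\partial_jf+\partial_if+\partial_jf\ge0\qquad\text{for all } i,j\in\Lambda .
\end{equation}
\end{defi}

\begin{prop}\label{prop:cone}
Let $f\in\cC$ and $V(t,n,u)=\E[f(n(T),U(T))\mid n(t)=n,\,U(t)=u]$. Then $V(t,\cdot,\cdot)\in\cC$ for every $t\le T$.
\end{prop}

\begin{proof}
Write $\vp_l=\vp(u_l)$, and likewise $\vp'_l$ and $\vp''_l$. Put $\Phi=\sum_l\vp_l$. A superscript $l$ on a function means that it is evaluated just after a spike of $l$, that is, at $u^l$ and with the corresponding count raised by one. Let $S_l=V^l-V$. If $\Psi_{s,t}$ is the flow of $\dot u=Au+I$, then
\[
V(s,n,u)=f(n,\Psi_{s,T}u)+\int_s^T\sum_l(\vp_lS_l)(t,n,\Psi_{s,t}u)\,dt .
\]
The flow is affine, and $V\mapsto\sum_l\vp_lS_l$ is bounded for the $C^2_b$ norm in $u$. Picard iteration therefore shows that $V$ has the required regularity, and that this equation can be differentiated twice in $u$. Monotonicity in $n$ is clear, since the dynamics does not depend on $n$.

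Set $g_i=\partial_iV$ and $k_{ij}=2\partial_i\partial_jV+g_i+g_j$. Let $D$ denote minus the time derivative along a trajectory of the flow. We have $\partial_iS_l=\one_{\{i\ne l\}}g_i^l-g_i$. Since $b$ is symmetric, we also have $\sum_lA_{li}=-\al_i$. Differentiating, we find
\begin{align}
Dg_i&=\sum_lA_{li}g_l-\Phi g_i+\sum_{l\ne i}\vp_lg_i^l+\vp_i'S_i,\label{Dg}\\
Dk_{ij}&=\sum_l\big(A_{li}k_{lj}+A_{lj}k_{il}\big)-\Phi k_{ij}+\sum_{l\ne i,j}\vp_lk_{ij}^l+E_{ij}+E_{ji},\label{Dk}
\end{align}
where
\begin{align*}
E_{ij}&=(\al_j-2\vp_j')g_i+\vp_i'S_i+(\vp_j+2\vp_j')g_i^j\qquad(i\ne j),\\
E_{ii}&=(\al_i-2\vp_i')g_i+(\vp_i'+\vp_i'')S_i .
\end{align*}

Let $\eta(t)$ be the supremum, over $n,u,i,j$, of the negative parts of $g_i$ and $k_{ij}$ at time $t$. We first bound $S_i$ from below. As a function of the $i$-th coordinate $v$ alone, $(e^vg_i)'=e^vk_{ii}/2\ge-\eta e^v$. Hence $g_i(v)\le e^{u_i-v}(g_i(u_i)+\eta)$ for $v\le u_i$, and integration gives
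\begin{equation}\label{reset}
V(u)-V(u^{i,0})\le(e^{u_i}-1)(g_i(u)+\eta).
\end{equation}
Passing from $u^{i,0}$ to $u^i$ and raising a count lowers $V$ by at most $C\eta$. Therefore
\[
S_i\ge-(e^{u_i}-1)g_i-Ce^{u_i}\eta .
\]

We insert this bound in $E_{ij}$ and $E_{ii}$, where $S_i$ has a nonnegative coefficient of order $e^{-u_i}$. The resulting coefficients of $g_i$ are
\[
\al_j-2\vp_j'-(e^{u_i}-1)\vp_i'\qquad\text{and}\qquad\al_i-2\vp_i'-(e^{u_i}-1)(\vp_i'+\vp_i'').
\]
Both are bounded, and both are nonnegative by \eqref{cond}. So $E_{ij}\ge-C\eta$ for all $i,j$.

The off-diagonal entries of $A$ are nonnegative. Thus \eqref{Dg} and \eqref{Dk} give $DY\ge-CY-C'\eta$ for each of the functions $Y=g_i$ and $Y=k_{ij}$. Since $Y\ge0$ at time $T$, integration along the flow yields $\eta(s)\le C'\int_s^T\eta(t)dt$. Hence $\eta=0$.
\end{proof}

\begin{defi}
A process $\tilde U$ with values in $\R_+^\Lambda$ is a {\it depletion} of $U$ if $\tilde U(0)\le U(0)$ and $\tilde U$ solves \eqref{sde}, with its own spike trains, up to an additional term $-dK_i$, where each $K_i$ is adapted and nondecreasing.
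\end{defi}

\begin{cor}\label{cor:dep}
If $\tilde U$ is a depletion of $U$ and $f\in\cC$, then $\E f(\tilde n(T),\tilde U(T))\le\E f(n(T),U(T))$.
\end{cor}

\begin{proof}
The function $V$ solves the backward equation and is nondecreasing in $u$. Hence $V(t,\tilde n(t),\tilde U(t))$ is a supermartingale, and $V(0,0,\tilde U(0))\le V(0,0,U(0))$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:1}]
After restriction to a finite set, the first process is a depletion of the second. By Corollary \ref{cor:dep} and Proposition \ref{prop:basic}, every finite vector of counts of the first network is stochastically smaller than that of the second. Strassen's theorem then gives, for each $p$, a coupling under which the counts of the first $p$ neurons are ordered in all dyadic intervals of length $2^{-p}$ in $[0,p]$. These couplings have fixed marginals, so they are tight. Under any limit the counts are ordered in all dyadic intervals, because the spike trains have no fixed atoms. This is the required inclusion.
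\end{proof}

We record two further properties of $\cC$. First, it is stable under the translations $u\mapsto u+w$ with $w\ge0$. Conditioning on the input, we see that Proposition \ref{prop:cone} and Corollary \ref{cor:dep} remain true if the network also receives nonnegative jumps at independent Poisson times.

Second, let $f\in\cC$, $w\ge0$ and $|w|=\sum_iw_i$. Summing \eqref{cone} against $w_iw_j$ gives $\partial_w^2f+|w|\partial_wf\ge0$. Thus $s\mapsto e^{|w|s}\partial_wf(v+sw)$ is nonnegative and nondecreasing, and so, for $0\le s\le1$,
\begin{equation}\label{harnack}
f(v+w)-f(v+sw)\ge(1-s)\,e^{-|w|}\,\big[f(v+w)-f(v)\big].
\end{equation}

\section{The Critical Coupling and the Size of the Avalanches}
\label{sec:5}

From now on Assumption \ref{ass:2} holds. We shall use two standard facts about oriented site percolation with parameter $p$ on $\{(k,n):n\ge0,\ k+n\text{ even}\}$. As $p\to1$, the probability that the cluster of $(0,0)$ is infinite tends to $1$, and so does the infimum over $n$ of the probability that this cluster contains $(0,2n)$. Both follow from the contour argument, see \cite{Dur}. By \cite{LSS}, they also hold for fields with a fixed range of dependence whose marginals tend to $1$.

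\begin{proof}[Proof of Theorem \ref{thm:2}]
By Theorem \ref{thm:1}, $\theta$ and $\chi$ are nondecreasing. Since $\vp(u)\le\vp'(0)u$, the expected total potential of an avalanche at time $t$ is at most $Je^{(J\vp'(0)-\al)t}$. Thus $\chi(J)<\infty$ for $J<J_*$. It remains to prove that $\theta(J)>0$ for large $J$.

Choose $v$ with $\ka(v)>0$, and label the neuron $kv$ by $k\in\Z$. Call {\it rings} of a neuron the points $(t,z)$ of its Poisson measure with $z\le\vp^*$. Given $\tau>0$, say that a neuron is {\it regular} on a time interval if each subinterval of length $\tau$ contains a ring, and all rings in the interval have $z\le\vp(J\ka(v)e^{-\ga\tau})$. If $k$ spikes at time $s$ and $k\pm1$ is regular on $(s,s+\tau]$, then $k\pm1$ spikes at its first ring after $s$. Two regular neighbors therefore keep exciting each other, and each of them spikes at intervals of at most $2\tau$.

Declare $(k,n)$ open if $k-1$, $k$ and $k+1$ are regular on $[2n\tau,(2n+5)\tau]$. If $(k,n)$ is open and $k$ spikes in $[2n\tau,(2n+2)\tau)$, then both $k\pm1$ spike in $[(2n+2)\tau,(2n+4)\tau)$. This field has a fixed range of dependence. Its marginals tend to $1$ if we let $J\to\infty$ and then $\tau\to\infty$. So it percolates from the origin with positive probability for suitable $\tau$ and $J$.
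\end{proof}

The next property replaces the additivity used in \cite{FGGL}. It is proved in Appendix 1.

\begin{prop}\label{prop:sub}
Let $h>0$, $\Lambda'\subset\Lambda$, $t\ge0$ and $N'=\sum_{i\in\Lambda'}N_i([t,\infty))$. The functions $u\mapsto-\log\E_ue^{-hN'}$ and $u\mapsto\E_uN'$ are nondecreasing and subadditive on bounded configurations.
\end{prop}

In the rest of this section $\la=0$. Configurations are finitely supported unless stated otherwise, and the dynamics preserves this property. We use $N$ for the total number of spikes from any initial configuration. We write $\cL_J$ for the generator, $e_i$ for the unit vectors, $\ka_i=\ka(\cdot-i)$, and
\[
P_if(u)=f(u^{i,0}+J\ka_i)-f(u^{i,0}),\qquad R_if(u)=f(u)-f(u^{i,0}).
\]
These are the gain and the loss caused by a spike of $i$. For the network with coupling $J$, set
\[
G(u)=-\log\E_ue^{-hN},\qquad M=M(J,h)=h+G(J\ka).
\]

\begin{prop}\label{prop:AB}
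If $0<J'<J$ and $M(J,h)\le\frac14e^{-J}(1-J'/J)$, then $\chi(J')\le2M(J,h)/h$.
\end{prop}

\begin{proof}
Considering the event that no spike occurs, we get $G(u)\le|u|/J_*$. So $G$ is Lipschitz, by Proposition \ref{prop:sub}. Started from $u_ie_i$, the network either never spikes or starts an avalanche at $i$. Hence $G(u_ie_i)\le M$, and subadditivity gives
\begin{equation}\label{jumps}
0\le R_iG\le M,\qquad 0\le P_iG\le M-h .
\end{equation}
Let $s_i=h+P_iG-R_iG$, so that $|s_i|\le M\le\frac14$. Conditioning on the first spike shows that
\[
\frac{d}{dt}\Big|_{t=0}G(e^{-\al t}u)=-\sum_i\vp_i\,(1-e^{-s_i}).
\]
The left side is nonpositive, because $G$ is nondecreasing. Therefore $\sum_i\vp_is_i\ge0$, that is, $\sum_i\vp_iR_iG\le\sum_i\vp_i(h+P_iG)$. It follows that
\begin{equation}\label{var}
\sum_i\vp_i\,(e^{-s_i}-1+s_i)\le M\sum_i\vp_i|s_i|\le2M\sum_i\vp_i\,(h+P_iG).
\end{equation}

Let $\kappa=e^{-J}(1-J'/J)$ and $\delta_i=G(u^{i,0}+J\ka_i)-G(u^{i,0}+J'\ka_i)$. The function $1-e^{-G}$ is a pointwise limit of elements of $\cC$, so it satisfies \eqref{harnack}. This reads $e^{\delta_i}-1\ge\kappa(e^{P_iG}-1)$. By convexity of the exponential, $\delta_i\ge\kappa P_iG$. Using \eqref{var}, we obtain
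\begin{align*}
\cL_{J'}G&=\sum_i\vp_i\,(e^{-s_i}-1+s_i-h-\delta_i)\\
&\le\sum_i\vp_i\big[(2M-1)h+(2M-\kappa)P_iG\big]\le-\frac h2\sum_i\vp_i .
\end{align*}
Let $N(t)$ be the number of spikes up to time $t$. For the network with coupling $J'$, the process $G(U(t))+\frac h2N(t)$ is thus a nonnegative supermartingale. Hence $\frac h2\chi(J')\le G(J'\ka)\le M$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:3}, except for the active stationary law]
Let $J_e=\sup\{J:\chi(J)<\infty\}$, so that $J_e\le J_c$. If $J_e<J'<J$, then Proposition \ref{prop:AB} forces $M(J,h)>\frac14e^{-J}(1-J'/J)$ for every $h$. As $h\to0$, $M(J,h)\to-\log(1-\theta(J))$. This proves that $J_e=J_c$, and it gives the bound on $\theta$ in (iii).

\smallskip
{\it Proof of (i).} Let $J<J_c$, $\chi=\chi(J)$ and $Z(u)=\E_uN$. Subadditivity and Assumption \ref{ass:2} give
\begin{equation}\label{Z}
Z(u)\le(1+\chi)\sum_i\min\{1,u_i/J_*\}\le C\sum_i\vp_i .
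\end{equation}
Conditioning on the first spike gives $\cL_JZ=-\sum_i\vp_i$. The process $Y(t)=Z(U(t))+N(t)/2$ therefore has drift $-\frac12\sum_i\vp_i$. It jumps at rate $\sum_i\vp_i$, by at most $\chi+2$ in absolute value. So $e^{cY}$ is a supermartingale for $c=\frac12(\chi+2)^{-2}$, and $N$ has an exponential moment.

Next, $y(t)=\E_u[N-N(t)]=\E_uZ(U(t))$ satisfies $y'\le-y/C$, by \eqref{Z}. Let $u$ be any configuration bounded by $R$. By subadditivity, approximation by finitely supported configurations, and translation invariance,
\[
\E_uN_0([t,\infty))\le\sum_j\E_{Re_j}N_0([t,\infty))=\E_{Re_0}[N-N(t)]\le(1+\chi)e^{-t/C}.
\]
This bound does not depend on $R$. By truncation it extends to random initial conditions with bounded first moments. A stationary law thus has firing rate zero, and it is the silent state.

\smallskip
{\it Proof of (ii).} Keep $J<J_c$ and let $J''>J$. By subadditivity and \eqref{Z},
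\[
\cL_{J''}Z\le-\big[1-Z((J''-J)\ka)\big]\sum_i\vp_i\le-\big[1-(1+\chi)(J''-J)/J_*\big]\sum_i\vp_i .
\]
If the last bracket is positive, the supermartingale argument gives $\chi(J'')<\infty$, and so $J''\le J_c$. This is the bound on $\chi$.

Now let $M=M(J_c,h)$. If $M<\frac18e^{-J_c}$, apply Proposition \ref{prop:AB} with $J'=J_c(1-4e^{J_c}M)$. Since $M\ge h$, we get
\[
\frac{J_*}{4J_ce^{J_c}M}\le1+\chi(J')\le\frac{3M}h .
\]
In either case $M\ge c\sqrt h$ for small $h$. Thus $\E[1-e^{-hN}]\ge c'\sqrt h$ at $J_c$, which rules out $\P(N\ge n)=o(n^{-1/2})$.
\end{proof}

\section{The Auxiliary Process and the Active Stationary State}
\label{sec:6}

In this section $\la=0$. We have no duality, so infinite avalanches do not directly give a stationary state. We work on a large discrete torus $\mathbb T$ and add an external field: for each $i$, at rate $h>0$, the vector $J\ka_i$ is added to the configuration. Let $\cL$ be the resulting generator. Let $\nu$ be a weak limit of the time averages of the process started from $0$. This law is stationary and translation invariant. Its second moments are bounded uniformly in $\mathbb T$ and in $h\le1$.

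\subsection{The Auxiliary Process}

For a function of one variable, let $Qf(u)=\E f((u-\xi)^+)$, where $\xi$ is exponential with mean $1$. Then $Qf(0)=f(0)$, and $Qf+(Qf)'=f$ on $(0,\infty)$. We do not require $f$ to be continuous at $0$. Define
\[
\psi(x)=(\vp(x)+\vp'(x))\one_{\{x>0\}},\qquad
\kappa_{w,\xi}(x)=\begin{cases}x+w,&x>0,\\(w-\xi)^+,&x=0,\end{cases}
\]
\[
\mathcal Hf(x)=-\al xf'(x)+(\al-\vp'(x))\big(Qf(x)-f(x)\big)-\psi(x)f(x),\qquad\mathcal Hf(0)=0 .
\]
Then
\begin{equation}\label{inter}
Q\psi=\vp,\qquad Q\mathcal Hf=-\al u\,(Qf)'-\vp\,Qf,\qquad Q\big(\E f\circ\kappa_{w,\xi}\big)(u)=Qf(u+w).
\end{equation}
In each of the first two identities, both sides vanish at $0$ and have the same image under $1+\partial_u$. The third is the lack of memory of $\xi$.

The auxiliary process $X$ on $\R_+^{\mathbb T}$ is defined as follows. Each coordinate decays at rate $\al$. It jumps from $x$ to $(x-\xi)^+$ at rate $\al-\vp'(x)$, and it spikes and is reset to $0$ at rate $\psi(x)$. At a spike of $i$, and also at rate $h$ for each $i$, the map $\kappa_{J\ka(j-i),\xi_j}$ is applied to every coordinate $j\neq i$, with independent exponential variables $\xi_j$.

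Let $Q$ now act independently on all coordinates. By \eqref{inter}, $Q\cL^X=\cL Q$ on bounded functions which are $C^1_b$ on each set $\{x:x_i>0\text{ iff }i\in S\}$. Duhamel's formula shows that the semigroup of $X$ preserves this class. Differentiating $s\mapsto e^{s\cL}Qe^{(t-s)\cL^X}f$, we obtain
\begin{equation}\label{inter2}
Qe^{t\cL^X}=e^{t\cL}Q .
\end{equation}
In particular, $\mu=\nu Q$ is stationary for $X$.

\begin{prop}\label{prop:hidden}
The processes $X^x$, for all initial conditions $x$, can be built from the exponential decay and one Poisson process of order preserving maps. The probability that they do not all coincide at time $t$ is at most $Ce^{-ct}$, where $c$ and $C$ depend on $\mathbb T$ and are locally uniform in $(J,h)$.
\end{prop}

\begin{proof}
For $x>0$ and $0\le y\le x$, a coordinate at $x$ jumps into $[0,y]$ at rate
\[
\Xi(x,y)=\psi(x)+(\al-\vp'(x))e^{y-x}\le\al+\vp^* .
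\]
Condition \eqref{cond} gives $\al-\vp'+\vp''\ge e^x(\vp'+\vp'')\ge0$. Hence
\[
\partial_x\Xi=\vp'+\vp''-(\al-\vp'+\vp'')e^{y-x}\le0 .
\]

At each site $i$, let {\it internal marks} $z$ arrive with intensity $dz$ on $(0,\al+\vp^*)$. Such a mark replaces $x_i>0$ by the smallest $y\le x_i$ with $z\le\Xi(x_i,y)$, if there is one. This operation preserves order, because $\Xi$ is nonincreasing in $x$. If $z\le\psi(x_i)$, the mark is a spike, and it also applies the maps $\kappa$ to the other coordinates. {\it External marks} arrive at rate $h$ and only apply the maps $\kappa$. Each mark carries its own variables $\xi_j$. Since $\psi$ and $\kappa_{w,\xi}$ are nondecreasing and $\kappa_{w,\xi}(x)\ge x$, every mark preserves order.

Note that $\Xi(x,0)$ decreases to $\vp^*$. With positive probability, the marks in a unit time interval consist of one mark per site with $z\le\vp^*$, followed by one mark per site with $\psi(J)<z\le\Xi(J,0)$. After the first round every coordinate is at most $J$, whatever the initial condition. The second round then sets all coordinates to $0$ without a spike.
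\end{proof}

\subsection{Consequences of the Coupling}

Let $F(x)=\one_{\{x_0>0\}}$, so that $QF(u)=1-e^{-u_0}$ belongs to $\cC$. Put
\[
f_t=e^{t\cL^X}F,\qquad V_t=Qf_t=e^{t\cL}QF,\qquad\Theta(J,h)=\mu(F)=\nu(1-e^{-u_0}).
\]
By Section \ref{sec:4}, $V_t\in\cC$.

\begin{prop}\label{prop:osss}
For $J,h>0$, the function $\Theta$ is locally Lipschitz and nondecreasing in each variable, and
\begin{equation}\label{diffineq}
\Theta(1-\Theta)\le(1+C\Theta)\,h\,\partial_h\Theta+C\,\Theta\,\partial_J\Theta .
\end{equation}
The constant $C$ is locally uniform in $J$, and it does not depend on $\mathbb T$ or $h$.
\end{prop}

\begin{proof}
By Proposition \ref{prop:hidden}, the oscillation of $f_t$ decays exponentially. It bounds both the oscillation and the partial derivatives of $V_t$. So the following nonnegative quantities are finite:
\[
\mathbf P=\int_0^\infty\sum_i\nu(\vp_iP_iV_t)\,dt,\qquad\mathbf R=\int_0^\infty\sum_i\nu(R_iV_t)\,dt,
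\]
\[
\mathbf H=\int_0^\infty\sum_i\nu\big(V_t(\cdot+J\ka_i)-V_t\big)\,dt .
\]

Let a tilde refer to other values of the parameters. Stationarity of $\nu$ gives $\tilde\Theta-\Theta=\int_0^\infty\nu((\tilde\cL-\cL)\tilde V_t)dt$, so $\Theta$ is locally Lipschitz. For fixed $t$, $V_t$ and $\nabla V_t$ are continuous in the parameters, by \eqref{stab} and the bound on the second derivatives. Dominated convergence and \eqref{harnack}, with $s\to1$, then give
\begin{equation}\label{russo}
\partial_h\Theta=\mathbf H,\qquad J\partial_J\Theta=\int_0^\infty\sum_i\nu\big(\vp_i\,\partial_{J\ka_i}V_t(u^i)\big)dt\ge e^{-J}\mathbf P .
\end{equation}

By \eqref{reset} with $\eta=0$, we have $R_iV_t\le2u_i\partial_iV_t$ when $u_i\le1$. When $u_i>1$, we have $R_iV_t\le\vp_iR_iV_t/\vp(1)$. The identity $\nu(\cL V_t)=0$ therefore yields
\begin{equation}\label{RleP}
\mathbf R\le C\int_0^\infty\sum_i\nu\big(\al u_i\partial_iV_t+\vp_iR_iV_t\big)dt=C(\mathbf P+h\mathbf H).
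\end{equation}

We now compare two copies of $X$ which use the same marks with two copies which use independent marks. The two generators differ by the bounded operator
\[
Z\longmapsto\int\big[Z(mx,my)-Z(mx,y)-Z(x,my)+Z(x,y)\big]\,dm,
\]
where $dm$ is the intensity of the marks and $mx$ is the image of $x$ under the mark $m$. The law $\mu\otimes\mu$ is stationary for the independent copies, and the copies with common marks coalesce. Duhamel's formula, applied to $F(x)F(y)$, thus gives
\[
\Theta-\Theta^2=\int_0^\infty dt\int dm\iint\E\big[\Delta_{m,t}(x)\Delta_{m,t}(y)\big]\mu(dx)\mu(dy),
\]
where $\Delta_{m,t}(x)=F(X^{mx}(t))-F(X^x(t))$.

For an external mark, $0\le\Delta_{m,t}\le1$. By \eqref{inter}, these marks contribute at most $h\mathbf H$. For an internal mark at $i$, $|\Delta_{m,t}(y)|\le\one_{\{y_i>0\}}$, and this indicator has $\mu$-mean $\Theta$. Both $x$ and $mx$ are above $x^{i,0}$, and $mx\le x$ unless the mark is a spike. Since the coupling preserves order,
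\[
\E|\Delta_{m,t}(x)|\le f_t(x)-f_t(x^{i,0})+\one_{\{z\le\psi(x_i)\}}\big[f_t(mx)-f_t(x^{i,0})\big].
\]
Integrating over $m$ and over $\mu=\nu Q$, and using \eqref{inter} again, we get
\[
\Theta-\Theta^2\le h\mathbf H+\Theta\big[(\al+\vp^*)\mathbf R+\mathbf P\big].
\]
Together with \eqref{russo} and \eqref{RleP}, this proves \eqref{diffineq}.
\end{proof}

\begin{lema}\label{lem:lower}
Let $J>J_c$ and $\sigma=1/(d+2)$. There is $c>0$ such that, for every small $h$, we have $\Theta(J,h)\ge ch^{1-\sigma}$ on all sufficiently large tori.
\end{lema}

\begin{proof}
Let $n=\lceil h^{-\sigma}\rceil$. The first $n$ spikes of an avalanche occur within distance $Cn$ of its origin. After $k$ spikes the total potential is at most $(k+1)J$. So the probability that a further spike occurs, but only after a delay longer than $n$, is at most $C(k+1)e^{-\al n}$. Hence, for large $n$, an avalanche produces $n$ spikes by time $n^2$ with probability at least $\theta(J)/2$. The same is true on a torus much larger than $n$.

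Consider the stationary process on such a torus. With probability at least $1-e^{-1}$, the field acts at some $i\in[-n,n]^d$ before time $n^2$. We apply Corollary \ref{cor:dep} from the first such time on. It shows that the expected number of spikes in $[-Cn,Cn]^d\times[0,2n^2]$ is at least $cn$. This expectation is also at most $C'n^{d+2}\Theta$, because $\vp(u)\le C(1-e^{-u})$. So $\Theta\ge c'n^{-d-1}$.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{thm:3}]
Let $J_c<J_1<J_2$ and $0<h_0<h_1<1$. Put $\ell=\log(1/h_0)$. We divide \eqref{diffineq} by $h\Theta$ and integrate over $[J_1,J_2]\times[h_0,1]$. Since $\Theta$ is monotone and at most $1$,
\[
(J_2-J_1)\,\ell\le(J_2-J_1)\log\frac1{\Theta(J_1,h_0)}+C+C\int_{h_0}^1\Theta(J_2,h)\frac{dh}h .
\]
The last integral is at most $\ell\,\Theta(J_2,h_1)+\log(1/h_1)$. By Lemma \ref{lem:lower}, for small $h_0$ and on large tori,
\[
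\sigma(J_2-J_1)\,\ell\le C+C\ell\,\Theta(J_2,h_1)+C\log(1/h_1).
\]
Let the torus grow, and then let $h_0\to0$. We find that $\liminf_{\mathbb T}\Theta(J_2,h_1)\ge c$, where $c>0$ does not depend on $h_1$.

We can thus choose growing tori, and fields tending to zero, along which $\nu(1-e^{-u_0})\ge c/2$. The periodic extensions of these laws have bounded second moments. Any weak limit is translation invariant, is stationary on $\Z^d$ by Section \ref{sec:3}, and has positive firing rate.
\end{proof}

\section{Long Time Behavior of the Limit Equation}
\label{sec:7}

From now on $\la\ge0$ is arbitrary. Let $\mathcal O$ be either $\R^d$ or a box. Given an input $I_t(r)$, let $\bar U_r$ be a single neuron with leak rate $\ga$, current $I_t(r)$ and initial law $\rho_0(du,r)$. Set $m_t(r)=\E\bar U_r(t)$, $q_t(r)=\E\vp(\bar U_r(t))$ and
\[
\Gamma[I]=\la\,\kb*(\one_{\mathcal O}m)+J\,\ka*(\one_{\mathcal O}q).
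\]
Fix a weight $\omega(r)=e^{-\zeta|r|}$, with $\zeta>0$ so small that $\la(\kb*\omega-\omega)\le\al\omega/2$. We allow all measurable initial laws with $\int\omega m_0<\infty$.

By \eqref{stab}, the Picard iterates of $\Gamma$ converge on bounded time intervals, in the norm $\sup_r\omega(r)|I_t(r)|$, to a unique fixed point. We call the corresponding family $(\bar U_r)$ the {\it limit system} on $\mathcal O$. For $\mathcal O=\R^d$, the laws $\rho_t(du,r)$ of $\bar U_r(t)$ solve \eqref{pde}. Omitting the resets gives
\begin{equation}\label{apriori}
m_t\le e^{-\al t}e^{\la t(\kb*\,-\,1)}m_0+\frac{J\vp^*}\al,\qquad I_t(r)\le C+Ce^{\zeta|r|-\al t/2}\int\omega m_0 .
\end{equation}

Let $W(u)=1-e^{-u/2}$. The functions $\vp$, $W$ and $(1-e^{-cu})/c$, for $0<c\le1$, belong to $\cC$. By Corollary \ref{cor:dep}, and letting $c\to0$, the expectations of $\vp(\bar U_r(t))$, $W(\bar U_r(t))$ and $\bar U_r(t)$ are nondecreasing in the input and in the initial value. In particular, $\Gamma$ preserves order.

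We first find the equilibria. By \eqref{stab}, a neuron with constant input $I$ converges exponentially fast in $W_1$ to a law $\rho^I$, and $\rho^I$ is Lipschitz in $I$. Define
\[
\bar\Gamma(I)=\int\big(\la u+J\vp(u)\big)\rho^I(du).
\]

\begin{lema}\label{lem:fixed}
There is $I_*\ge0$ such that $\bar\Gamma(I)>I$ for $0<I<I_*$ and $\bar\Gamma(I)<I$ for $I>I_*$. It is positive if and only if $J>J_*$.
\end{lema}

\begin{proof}
Let $I>0$. At time $s$ after its last spike, the neuron has potential $Iz(s)$, where $z(s)=(1-e^{-\ga s})/\ga$. In equilibrium, the age $s$ has a density proportional to $\exp\{-\int_0^s\vp(Iz(v))dv\}$. This law decreases strictly with $I$ in the likelihood ratio order.

Now $\bar\Gamma(I)/I$ is the mean of $\la z(s)+J\vp(Iz(s))/I$. This expression increases strictly in $s$, and it is nonincreasing in $I$ by concavity. So $\bar\Gamma(I)/I$ is strictly decreasing. As $I\to0$ the age tends to infinity, and the ratio tends to $(\la+J\vp'(0))/\ga$. For large $I$, the ratio is at most $\la/\ga+J\vp^*/I<1$.
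\end{proof}

We set $\rho_*=\rho^{I_*}$. For $D=[-L,L)^d$, we call $\int_D\E W(\bar U_r(t))dr$ the {\it mass} of $D$ at time $t$.

\begin{lema}\label{lem:growth}
Let $J>J_*$. For every large $L$ there are $T,\iota_0>0$ with the following property. If $\mathcal O\supset D$, $0<\iota\le\iota_0$, and the initial mass of $D$ is at least $\iota$, then
\[
\E W(\bar U_r(t))\ge4\iota/|D|\qquad\text{for all } r\in D,\ t\in[T,2T].
\]
\end{lema}

\begin{proof}
Choose $\delta\in(0,1)$ so that, with $s=\vp(\delta)/\delta$, the number $\sigma_0=\la+Js-\ga-\vp(\delta)$ is positive. Let $k=\la\kb+Js\,\ka$, and consider the self-adjoint operator
\[
\mathcal Dw=k*(\one_Dw)-(\ga+\vp(\delta))w\qquad\text{on }L^2(D).
\]
For large $L$ we have $\langle1,\mathcal D1\rangle\ge\sigma_0|D|/2$. By Jensen's inequality, $\langle1,e^{t\mathcal D}1\rangle\ge|D|e^{\sigma_0t/2}$. Since $k>0$ on a punctured ball, some iterate of its restriction to $D$ has a continuous positive kernel on $\bar D\times\bar D$. Hence $e^{\mathcal D}w\ge c\int_Dw$ for $w\ge0$. Therefore $w_t=e^{t\mathcal D}w_0$ satisfies
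\begin{equation}\label{lin}
w_t\ge c^2|D|\,e^{\sigma_0(t-2)/2}\int_Dw_0\qquad\text{on } D,\text{ for }t\ge2\text{ and }w_0\ge0 .
\end{equation}

Since $u\wedge\delta\ge\delta W(u)$, we can choose $w_0$ with $0\le w_0(r)\le\E[\bar U_r(0)\wedge\delta]$ and $\int_Dw_0=\delta\iota$. Fix $T\ge2$ such that the right side of \eqref{lin} is at least $12\iota/|D|$ for $t\ge T$. Then fix $\iota_0$ so small that $I^w=\one_D\,k*(\one_Dw)$ is at most $\ga\delta$ up to time $2T$. This is possible because $I^w_t\le\|k\|_\infty e^{\sigma_0t}\delta\iota$.

A neuron with input $I^w$, started from $\bar U_r(0)\wedge\delta$, stays below $\delta$. Its mean $m$ thus satisfies $m'\ge I^w-(\ga+\vp(\delta))m$, so that $m\ge w$. On $[0,\delta]$ we have $\vp(u)\ge su$ and $W(u)\ge u/3$. Monotonicity in the initial value now gives $\Gamma[I^w]\ge I^w$. Iterating $\Gamma$, we get $I\ge I^w$, and so $\E W(\bar U_r(t))\ge w_t(r)/3$.
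\end{proof}

When $J>J_*$, fix $L$, $T$ and $\iota_0$ as in the lemma. Let $\mathcal K(R,\iota)$ be the class of initial conditions on $\R^d$ with $\int\omega m_0\le R$ and, if $J>J_*$, with mass at least $\iota$ in $D$.

\begin{prop}\label{prop:attract}
For all $R,\iota,\ell>0$, uniformly over $\mathcal K(R,\iota)$,
\[
\lim_{t\to\infty}\int_{|r|\le\ell}W_1\big(\rho_t(\cdot,r),\rho_*\big)\,dr=0 .
\]
\end{prop}

\begin{proof}
Define
\[
I_+=\sup_\ell\,\limsup_{t\to\infty}\,\sup_{\mathcal K}\sup_{|r|\le\ell}I_t(r),\qquad I_-=\inf_\ell\,\liminf_{t\to\infty}\,\inf_{\mathcal K}\inf_{|r|\le\ell}I_t(r).
\]
By \eqref{apriori}, $I_+<\infty$. Given a ball and $\eta>0$, there is $t_0$ after which the input on that ball lies between $(I_--\eta)^+$ and $I_++\eta$, uniformly over $\mathcal K$. From time $t_0$ on, we compare each neuron in the ball with neurons driven by these two constant inputs. The integral of $m_{t_0}$ over the ball is bounded uniformly over $\mathcal K$. So by \eqref{stab}, the comparison neurons converge to equilibrium uniformly, in the mean over the ball. Since $\ka$ and $\kb$ are bounded and compactly supported, letting $\eta\to0$ gives
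\[
I_+\le\bar\Gamma(I_+),\qquad I_-\ge\bar\Gamma(I_-).
\]
By Lemma \ref{lem:fixed}, $I_+\le I_*$, and either $I_-\ge I_*$ or $I_-=0$.

Suppose that $J>J_*$. By Lemma \ref{lem:growth}, the mass of $D$ exceeds $\iota_0$ after a bounded number of steps of length $T$. After that, each step passes mass $\iota_0$ from a block to itself and to its translates by $\pm L$ in each coordinate direction, since these contain half of the block. So, on every bounded set, eventually $\E W(\bar U_r(t))\ge4\iota_0/|D|$, uniformly over $\mathcal K$. As $\vp\ge cW$, this gives $I_->0$.

In all cases $I_-=I_+=I_*$, and \eqref{stab} completes the proof.
\end{proof}

We take $L$ so large that the initial condition of Assumption \ref{ass:3} has positive mass in $D$. Theorem \ref{thm:4}(i) follows.

\section{Hydrodynamic Limit for All Times}
\label{sec:8}

We need a version of the limit theorem of \cite{DOR} which can be restarted from a random configuration. For $r\in\R^d$, let $i(r)\in\ep\Z^d$ be the neuron whose {\it cell} $i(r)+[0,\ep)^d$ contains $r$. Consider the network restricted to $\mathcal O$, in one of two situations.
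\begin{itemize}
\item[(a)] Assumption \ref{ass:3} holds, $\mathcal O=\R^d$, and $\bar\rho_t=\rho_t$.
\item[(b)] $\sup_i\E U_i(0)^2\le R$, and $\bar\rho_t$ is the random family of laws of the limit system on $\mathcal O$ started from $\bar\rho_0(\cdot,r)=\delta_{U_{i(r)}(0)}$.
\end{itemize}

\begin{prop}\label{prop:finite}
Let $\phi$ be a bounded Lipschitz function multiplied by the indicator that $r$ belongs to a bounded box in $\mathcal O$. For every $S>0$,
\[
\lim_{\ep\to0}\,\sup_{t\le S}\,\E\big|\mu^{(\ep)}_t(\phi)-\bar\rho_t(\phi)\big|=0 .
\]
In case (b), the convergence is uniform over initial conditions with a given $R$, and over joint translations of $\mathcal O$ and $\phi$.
\end{prop}

The proof is given in Appendix 2. The next proposition is the point where the infinite volume is used.

\begin{prop}\label{prop:block}
Let $J>J_*$. Let $\iota\le\iota_0$ be positive and such that $\rho_0$ has mass at least $2\iota$ in $D$. Then
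\[
\lim_{\ep\to0}\,\sup_{n\ge0}\,\P\Big(\ep^d\sum_{i\in D}W\big(U_i(2nT)\big)<\iota/2\Big)=0 .
\]
\end{prop}

\begin{proof}
Let $D_k$ be the translate of $D$ by $kL$ in the first coordinate direction. We define a depletion $\tilde U$ of $U$, started from $U(0)\one_D$. During $[nT,(n+1)T)$, only the disjoint blocks $D_k$ with $k+n$ even and $|k|\le n$ are active, and all other neurons are held at $0$. The chemical and electrical input which a block would receive from outside is discarded. At each time $nT$, all potentials are truncated at $3$. Given the past, the active blocks then evolve as independent restricted networks.

Call $(k,n)$ {\it good} if $\ep^d\sum_{i\in D_k}W(\tilde U_i(nT))\ge\iota$ after the truncation. Note that $W(u\wedge3)\ge\frac34W(u)$. By the law of large numbers, $(0,0)$ is good with probability tending to $1$. If $(k,n)$ is good, then by Lemma \ref{lem:growth} the limit system on $D_k$ has mass at least $2\iota-O(\ep)$ in each half of $D_k$ after time $T$. By Proposition \ref{prop:finite}(b), both $(k\pm1,n+1)$ are then good with conditional probability at least $p_\ep$, where $p_\ep\to1$. The good sites therefore dominate an oriented percolation cluster with parameter $p_\ep$. Hence $(0,2n)$ is good with probability $1-o(1)$, uniformly in $n$.

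It remains to return to $U$. For $0<c\le1$, let $f(u)=1-\exp\{-c\sum_{i\in D}W(u_i)\}$. Then
\[
\partial_i\partial_jf=-\tfrac12\big(ce^{-u_j/2}+\one_{\{i=j\}}\big)\partial_if\qquad(i,j\in D),
\]
so $f\in\cC$. Up to time $2nT$, the process $\tilde U$ involves finitely many neurons. So Corollary \ref{cor:dep} applies to every large finite restriction of $U$, and hence to $U$.

Fix $\vartheta>0$ and take $c=\vartheta\ep^d$. Let $Y$ be the normalized sum in the statement. We get $\E e^{-\vartheta Y}\le e^{-\vartheta\iota}+o(1)$, and so $\P(Y<\iota/2)\le e^{-\vartheta\iota/2}+o(1)$, uniformly in $n$. Finally, let $\vartheta\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:4}(ii)]
If $J>J_*$, take $\iota$ as in Proposition \ref{prop:block}. Otherwise put $T=\iota=1$. Fix $\eta>0$. By Proposition \ref{prop:basic}, the second moments of $U_i(t)$ are bounded uniformly in $i$, $t$ and $\ep$. By Markov's inequality and Proposition \ref{prop:block}, there is therefore $R$ with the following property. For small $\ep$ and every $n$, the profile $r\mapsto\delta_{U_{i(r)}(2nT)}$ belongs to $\mathcal K(R,\iota/4)$ with probability at least $1-\eta$. We may assume that $\rho_0$ also belongs to this class.

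By Proposition \ref{prop:attract}, there is $T_1$ after which every solution started in $\mathcal K(R,\iota/4)$ gives $\phi$ an integral within $\eta$ of $\iint\phi\,d\rho_*\,dr$.

For $t\le T_1+2T$, we apply Proposition \ref{prop:finite}(a). For larger $t$, we choose $n$ with $t-2nT\in[T_1,T_1+2T]$ and apply Proposition \ref{prop:finite}(b) from time $2nT$. This gives
\[
\limsup_{\ep\to0}\,\sup_{t\ge0}\,\E\big|\mu^{(\ep)}_t(\phi)-\rho_t(\phi)\big|\le C_\phi\,\eta ,
\]
and $\eta$ is arbitrary.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:4}(iii)]
By Theorem \ref{thm:2}, $J_c^{(\ep)}\ge J_*$. Let $J>J_*$, and consider an avalanche. With positive probability, the origin and one of its targets spike alternately any prescribed number of times during $[0,1]$, while no other neuron of $D$ spikes. So, with positive probability, all the other neurons of $D$ with $0<|i|<r_0$ have potential at least $1$ at time $1$. The block $D$ is then good, for some $\iota\le\iota_0$ which does not depend on $\ep$.

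Start the depletion of Proposition \ref{prop:block} from this configuration. For small $\ep$, it has good blocks at all times with positive probability. On this event it spikes infinitely often, since otherwise its total potential would tend to $0$. By Corollary \ref{cor:dep}, applied to the spike counts, $\theta(J)>0$. Hence $J_c^{(\ep)}\to J_*$.

Finally, start from a constant positive configuration and take a weak limit of the time averages. This law is stationary and translation invariant. By (i) and (ii), its one-neuron marginal tends to $\rho_*$ as $\ep\to0$.
\end{proof}

\section{Appendix 1: proof of Proposition \ref{prop:sub}}

Monotonicity follows from Theorem \ref{thm:1}. For subadditivity, it suffices to treat a finite network with $I=0$ and the function
\[
G(t,u)=-\log\E\Big[\exp\Big\{-\sum_i\int_t^Th_i(s)\,dN_i(s)\Big\}\ \Big|\ U(t)=u\Big],
\]
where the $h_i$ are nonnegative step functions. Indeed, subadditivity of expected counts then follows by letting the $h_i$ tend to $0$, and the general case follows from Proposition \ref{prop:basic} and monotone convergence.

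The function $G$ is bounded and nondecreasing in $u$. With $D$ as in the proof of Proposition \ref{prop:cone},
\[
DG(u)=\sum_i\vp(u_i)\big(1-r_i(u)\big),\qquad r_i(u)=e^{-h_i+G(u)-G(u^i)}=c_i(u)\,x_i(u),
\]
where $c_i(u)=e^{-h_i+G(u^{i,0})-G(u^i)}\le1$ and $x_i(u)=e^{G(u)-G(u^{i,0})}\ge1$.

Let $E(t,u,w)=G(t,u+w)-G(t,u)-G(t,w)$ and $\eta(t)=\sup_{u,w}E(t,u,w)^+$. The flow is linear, so
\[
DE=\sum_i\Big[\vp(u_i)\big(r_i(u)-1\big)+\vp(w_i)\big(r_i(w)-1\big)-\vp(u_i+w_i)\big(r_i(u+w)-1\big)\Big].
\]
Fix $i$, and put $x=x_i(u)$, $y=x_i(w)$ and $c=\max\{c_i(u),c_i(w)\}$. We have
\[
(u+w)^i=u^i+w^{i,0}=u^{i,0}+w^i .
\]
So, at a point where $E\ge0$, we get $r_i(u+w)\ge e^{-\eta}cxy\ge cxy-C\eta$. The $i$-th bracket is then at most
\[
\vp(u_i)(cx-1)+\vp(w_i)(cy-1)-\vp(u_i+w_i)(cxy-1)+C\eta .
\]
The sum of the first three terms is affine in $c\in[0,1]$. It is nonpositive at $c=0$, because $\vp$ is subadditive. It is nonpositive at $c=1$, because $\vp$ is nondecreasing and $xy-1\ge(x-1)+(y-1)$.

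Thus $DE\le C\eta$ wherever $E\ge0$. Since $E=0$ at time $T$, we get $\eta(s)\le C\int_s^T\eta(t)dt$, and so $\eta=0$. \qed

\section{Appendix 2: proof of Proposition \ref{prop:finite}}

We drive $\bar U_r$ by the Poisson measure $\pi_{i(r)}$, and we write $\bar N_r$ for its spike train. In case (a), we generate $U_i(0)$ and all the $\bar U_r(0)$ in the cell of $i$ from one uniform variable, through their quantile functions, and we let $\mathcal G$ be the trivial $\sigma$-field. In case (b), $\bar U_r(0)=U_{i(r)}(0)$ and $\mathcal G$ is generated by $U(0)$. In both cases, the processes $\bar U_r$ in different cells are independent given $\mathcal G$. Their second moments are bounded on $[0,S]$, by the first bound in \eqref{apriori}.

Let $\Delta(t)$ be the supremum of $\E|U_{i(r)}(t)-\bar U_r(t)|$ over all $r$ such that $r$ and $i(r)$ lie in $\mathcal O$. Then $\Delta(0)=0$ in case (b), and $\Delta(0)\to0$ in case (a). The cells which meet the boundary of $\mathcal O$ have total volume $O(\ep)$. They contribute $O(\ep)$ to the estimates below.

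Fix such an $r$, and let $i=i(r)$. The cumulative input of $U_i$ minus that of $\bar U_r$ can be written as $K+Z$, where
\begin{align*}
Z(t)={}&\la\int_0^t\!\!\int_{\mathcal O}\kb(r-r')\big(\bar U_{r'}(s)-\E[\bar U_{r'}(s)\mid\mathcal G]\big)dr'ds\\
&+J\int_{\mathcal O}\ka(r-r')\big(\bar N_{r'}([0,t])-\E[\bar N_{r'}([0,t])\mid\mathcal G]\big)dr' .
\end{align*}
The term $Z(t)$ is a sum over $O(\ep^{-d})$ cells of conditionally independent, centered variables, each with $L^2$ norm $O(\ep^d)$. Hence $\E|Z(t)|\le C\ep^{d/2}$.

The term $K$ collects two replacements. First, $U_{i(r')}$ and $N_{i(r')}$ are replaced by $\bar U_{r'}$ and $\bar N_{r'}$. Second, the kernel $\ep^{-d}\ka_\ep(i-i(r'))$ is replaced by $\ka(r-r')$, and likewise for $\kb$. The kernels differ by $O(\ep)$, on a bounded set, and $\vp$ is Lipschitz. So the expected total variation of $K$ on $[0,t]$ is at most $C\int_0^t\Delta(s)ds+C\ep$.

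Consider $Y=U_i-\bar U_r-Z$. Away from the spikes of these two neurons, $dY=-\ga(U_i-\bar U_r)dt+dK$. After a common spike, $|Y|=|Z|$. After a spike of only one of them, $|Y|$ is at most $|Z|$ plus the smaller of the two potentials before the spike. The spike rates are bounded, and the jumps of $Z$ are $O(\ep^d)$. Using \eqref{lip}, we obtain
\[
\E|Y(t)|\le\Delta(0)+C\int_0^t\Delta(s)\,ds+C\sqrt\ep,\qquad t\le S.
\]
Gronwall's lemma gives $\Delta(t)\le C(\Delta(0)+\sqrt\ep)$ on $[0,S]$.

It follows that $\mu^{(\ep)}_t(\phi)$ is within $C(\Delta(0)+\sqrt\ep)$ of $\int\phi(\bar U_r(t),r)dr$ in $L^1$. By the conditional independence of the cells, this integral is within $C\ep^{d/2}$ of its conditional mean, which is $\bar\rho_t(\phi)$. \qed

\end{document}
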